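\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\tJ}{\widetilde J}
\newcommand{\tf}{\widetilde f}
\newcommand{\tF}{\widetilde F}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Short proofs for a critical mixed problem]
{Short proofs for a critical mixed local-nonlocal quasilinear problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of da Silva, Fiscella and Viloria on the Dirichlet problem for
$$
-\Delta_p u+(-\Delta_p)^s u=\lambda|u|^{q-2}u+|u|^{p^*-2}u
$$
in a smooth bounded set, where $0<s<1<p<N$ and $1<q<p^*$. For $q<p$ we obtain infinitely many solutions with negative energy, for every $\lambda>0$, by applying the Borsuk--Ulam theorem to an iterate of a solution operator. No Palais--Smale condition, deformation lemma or minimax scheme is needed. For $q\ge p$ we recover compactness from a single test function and work with one functional on the unit sphere.
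\end{abstract}

\maketitle

\section{Introduction}

This note concerns the problem
\begin{equation}\label{P}
\left\{
\begin{array}{rcll}
-\Delta_p u+(-\Delta_p)^{s} u & = & \lambda|u|^{q-2}u+|u|^{p^*-2}u & \mbox{ in }\Omega,\\
u & = & 0 & \mbox{ in }\R^N\setminus\Omega.
\end{array}
\right.
\end{equation}
Throughout, $\Omega\subset\R^N$ is open, bounded and smooth, $\lambda>0$, $0<s<1<p<N$ and $1<q<p^*=Np/(N-p)$. The energy space $X$ and the energy $J_\lambda$ are defined in Section \ref{sec2}.

Problem \eqref{P} descends from the work of Br\'ezis and Nirenberg \cite{BN}. Its purely local version was treated in \cite{GP}, and the mixed case with $p=2$ in \cite{BDVV}. For general $p$, da Silva, Fiscella and Viloria \cite{SFV} proved four theorems, according to the position of $q$ relative to $p$. We reprove all four, with the same numbering. The main simplification concerns the first one, on the sublinear case.

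\begin{theorem}\label{Tsub}
Let $q\in(1,p)$. For every $\lambda>0$, problem \eqref{P} has infinitely many solutions with negative energy. More precisely, it has solutions $u_n$ with $J_\lambda(u_n)<0$ and $u_n\to0$ in $X$ and in $L^\infty(\Omega)$.
\end{theorem}

For small $\lambda$, the first assertion is \cite[Theorem 1.1]{SFV}. The proof there passes through almost everywhere convergence of gradients, the Br\'ezis--Lieb lemma, a local Palais--Smale condition, an equivariant deformation lemma and minimax values defined by the genus. The genus scheme is also followed in the recent extensions \cite{AGW,FJT}, while \cite{BBD} uses the dual fountain theorem. For local equations a shorter route is known, due to Wang \cite{Wang}; see also \cite{Kaj,LW}. One modifies the nonlinearity away from zero, applies Clark's theorem \cite{Clark}, and returns to the original equation by an $L^\infty$ estimate.

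We borrow Wang's modification, which is what frees $\lambda$, and Stampacchia's $L^\infty$ estimate \cite{Sta}. However, we do without Clark's theorem and the theory behind it. The solution operator $T$ of the modified problem is odd, has relatively compact range, and lowers the energy except at solutions. If the theorem failed, an iterate of $T$ would violate the Borsuk--Ulam theorem. The descent property of $T$ is the one familiar from difference-of-convex programming \cite{PL}. Operators of this kind serve to build flows in \cite{BL}, Lusternik--Schnirelman theory for maps is developed in \cite{RS}, and a similar final contradiction is reached with a flow and the genus in \cite{JTZ}.

For the linear case, let $\Sigma$ be the unit sphere of $X$, and let $\mathcal F_j$ be the class of symmetric subsets of $\Sigma$ whose Fadell--Rabinowitz $\mathbb Z_2$-cohomological index is at least $j$; see \cite[Chapter 2]{PAO}. The variational eigenvalues used in \cite{SFV} and the best Sobolev constant are
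\begin{equation}\label{eig}
\lambda_j=\inf_{Y\in\mathcal F_j}\,\sup_{u\in Y}\frac1{\|u\|_p^p},
\qquad
\cS=\inf_{u\in W^{1,p}_0(\Omega)\setminus\{0\}}\frac{\|\nabla u\|_p^p}{\|u\|_{p^*}^p}.
\end{equation}

\begin{theorem}\label{Tlin}
Let $q=p$, and suppose that, for some $k\ge0$ and $m\ge1$,
$$
\lambda<\lambda_{k+1}\le\dots\le\lambda_{k+m}<\lambda+\cS|\Omega|^{-p/N}.
$$
Then \eqref{P} has $m$ distinct pairs $\pm u$ of nontrivial solutions. If $\lambda_{k+1}=\lambda_{k+m}$, these solutions tend to $0$ in $X$ as $\lambda\nearrow\lambda_{k+1}$.
\end{theorem}

This contains both parts of \cite[Theorem 1.2]{SFV}, the first being the case $k=0$, $m=1$. The proof in \cite{SFV} uses the pseudo-index theorem of \cite{PSY} and needs compact subsets of prescribed index in the sublevel sets. Here we only compare two quotients.

The superlinear results involve the numbers
$$
m_{N,p,s}=\min\Big\{\frac{N-p}{p-1},\,p(1-s)\Big\},\qquad
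\beta_{N,q,p}=N-q\,\frac{N-p}{p}>0.
$$

\begin{theorem}\label{Tcat}
Let $q\in(p,p^*)$ and $m_{N,p,s}>\beta_{N,q,p}$. There is $\lambda_{**}>0$ such that \eqref{P} has at least $\cat_\Omega(\Omega)$ nontrivial solutions whenever $0<\lambda<\lambda_{**}$.
\end{theorem}

This is \cite[Theorem 1.3]{SFV} without the restriction $p\ge2$. As in that paper, the topological step is the barycenter argument of \cite{BC,AD}.

\begin{theorem}\label{Tex}
Let $q\in(p,p^*)$. Problem \eqref{P} has a nontrivial solution
\begin{itemize}
\item[$(i)$] for every $\lambda>0$, if $m_{N,p,s}>\beta_{N,q,p}$;
\item[$(ii)$] for every sufficiently large $\lambda$, if $m_{N,p,s}\le\beta_{N,q,p}$.
\end{itemize}
\end{theorem}

The last three theorems need compactness below the level $\cS^{N/p}/N$. In \cite{SFV}, as in \cite{dVW} for local problems, compactness comes from almost everywhere convergence of gradients and the Br\'ezis--Lieb lemma. We use neither. We test the equation with the part of $u$ above a given height and absorb the critical term, in the spirit of \cite{BK}. The nonlocal term then has a good sign and is dropped.

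Section \ref{sec2} sets up the problem and proves this compactness result. Theorem \ref{Tsub} is proved in Section \ref{sec3}, which can be read directly after Lemma \ref{LA}. Sections \ref{sec4}, \ref{sec5} and \ref{sec6} contain the proofs of Theorems \ref{Tlin}, \ref{Tex} and \ref{Tcat}, respectively.

\section{Variational setting}\label{sec2}

Let $X$ be the space $W_0^{1,p}(\Omega)$, with functions extended by zero, normed by
$$
\|u\|^p=\|\nabla u\|_p^p+[u]_{s,p}^p,\qquad
[u]_{s,p}^p=\int_{\R^N}\frac{\|u(\cdot+h)-u\|_p^p}{|h|^{N+sp}}\,dh .
$$
Since $\|u(\cdot+h)-u\|_p\le\min\{|h|\,\|\nabla u\|_p,\,2\|u\|_p\}$, this norm is equivalent to $\|\nabla u\|_p$. It identifies $X$ with a closed subspace of an $L^p$ space of Euclidean-valued functions. Hence $X$ is uniformly convex, and $\frac1p\|\cdot\|^p$ is strictly convex and $C^1$. Its derivative $A:X\to X^*$ is given by
\begin{align*}
\langle Au,\varphi\rangle={}&\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx\\
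&+\iint_{\R^{2N}}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{N+sp}}\,dx\,dy,
\end{align*}
and satisfies $\langle Au,u\rangle=\|u\|^p$ and $\|Au\|_{X^*}=\|u\|^{p-1}$. Put
$$
f(t)=\lambda|t|^{q-2}t+|t|^{p^*-2}t,\qquad F(t)=\int_0^tf,\qquad
J_\lambda(u)=\frac1p\|u\|^p-\int_\Omega F(u)\,dx.
$$
A solution of \eqref{P} is a critical point of $J_\lambda$, that is, a function $u\in X$ with $Au=f(u)$. For $k\ge0$ we write $G_k(t)=(|t|-k)^+\sign t$. The letter $C$ denotes positive constants that may change from line to line.

\begin{lemma}\label{LA}
The map $A:X\to X^*$ is an odd homeomorphism, and
\begin{equation}\label{test}
\cS\|G_k(u)\|_{p^*}^p\le\langle Au,G_k(u)\rangle\qquad\mbox{for all }u\in X,\ k\ge0.
\end{equation}
\end{lemma}

\begin{proof}
The equation $Av=g$ says that $v$ minimizes the strictly convex, continuous and coercive functional $\frac1p\|v\|^p-\langle g,v\rangle$. So $A$ is bijective, and it is odd and continuous. If $Av_n\to Av$, then $\|v_n\|\to\|v\|$ and
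$$
\langle Av,v_n+v\rangle=\|v_n\|^p+\|v\|^p+o(1)\to2\|v\|^p.
$$
Thus $\|v_n+v\|\to2\|v\|$, and $v_n\to v$ by uniform convexity.

In $\langle Au,G_k(u)\rangle$ the first integral equals $\|\nabla G_k(u)\|_p^p$, and the second is nonnegative because $G_k$ is nondecreasing. This gives \eqref{test}.
\end{proof}

The remainder of this section is used only for $q\ge p$.

\begin{lemma}\label{Lcomp}
If $J_\lambda'(u_n)\to0$ and $\limsup_n\|u_n\|_{p^*}^{p^*}<\cS^{N/p}$, then $\{u_n\}_n$ has a subsequence converging in $X$.
\end{lemma}

\begin{proof}
Since $Au_n=f(u_n)+J_\lambda'(u_n)$ is bounded in $X^*$, the sequence is bounded in $X$. Along a subsequence, $u_n\to u\in X$ in $L^1(\Omega)$ and almost everywhere. As $(p^*-p)/p^*=p/N$, there is $\eta>0$ such that
\begin{equation}\label{absorb}
(1+\eta)\|u_n\|_{p^*}^{p^*-p}\le\cS-\eta\qquad\mbox{for large }n.
\end{equation}
From $q<p^*$ and $|t|\le|G_k(t)|+k$ we get $|f(t)|\le(1+\eta)|G_k(t)|^{p^*-1}+Ck^{p^*-1}$, with $C$ independent of $t$ and of $k\ge1$. Since $\|G_k(u_n)\|\le\|u_n\|$, inequality \eqref{test} yields
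$$
\cS\|G_k(u_n)\|_{p^*}^p\le(1+\eta)\|G_k(u_n)\|_{p^*}^{p^*}+Ck^{p^*-1}\|G_k(u_n)\|_1+o(1).
$$
By \eqref{absorb} and $|G_k(u_n)|\le|u_n|$, the first term on the right can be absorbed. Therefore
$$
\eta\limsup_{n\to\infty}\|G_k(u_n)\|_{p^*}^p\le Ck^{p^*-1}\|G_k(u)\|_1\le C\int_{\{|u|>k\}}|u|^{p^*}dx.
$$
The last integral and $\|G_k(u)\|_{p^*}$ tend to $0$ as $k\to\infty$. For fixed $k$, bounded convergence gives $u_n-G_k(u_n)\to u-G_k(u)$ in $L^{p^*}(\Omega)$. Hence $u_n\to u$ in $L^{p^*}(\Omega)$. It follows that $Au_n\to f(u)$ in $X^*$, and Lemma \ref{LA} finishes the proof.
\end{proof}

We now pass to the sphere $\Sigma=\{u\in X:\|u\|=1\}$, following the usual form of the Nehari method \cite{SW}. For $q\ge p$ and $u\ne0$, set
$$
E_\lambda(u)=\max_{t\ge0}J_\lambda(tu),\qquad c^*=\frac1N\cS^{N/p}.
$$
The functional $E_\lambda$ is even and homogeneous of degree zero. If $q>p$, then $\inf E_\lambda>0$, because $J_\lambda$ has a positive infimum on a small sphere about $0$. If $q=p$, then
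\begin{equation}\label{quot}
E_\lambda(u)=\frac1N\left(\frac{(\|u\|^p-\lambda\|u\|_p^p)^+}{\|u\|_{p^*}^p}\right)^{N/p}.
\end{equation}
Whenever $E_\lambda(u)>0$, the maximum is attained at the unique root $t=t(u)>0$ of
\begin{equation}\label{root}
\|u\|^p=\lambda t^{q-p}\|u\|_q^q+t^{p^*-p}\|u\|_{p^*}^{p^*},
\end{equation}
and $w=t(u)u$ satisfies
\begin{equation}\label{level}
\frac1p\|w\|^p\ge E_\lambda(u)=J_\lambda(w)-\frac1p\langle J_\lambda'(w),w\rangle\ge\frac1N\|w\|_{p^*}^{p^*}.
\end{equation}
As usual, a functional satisfies $(PS)_c$ if every sequence along which it tends to $c$ and its differential tends to $0$ has a convergent subsequence.

\begin{lemma}\label{LE}
Let $q\ge p$. Then $E_\lambda|_\Sigma$ is $C^1$ and satisfies $(PS)_c$ for $0<c<c^*$. The map $u\mapsto t(u)u$ sends its critical points at positive levels injectively to nontrivial solutions of \eqref{P}.
\end{lemma}

\begin{proof}
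On the open set $\{E_\lambda>0\}$ the implicit function theorem shows that $t(\cdot)$ is $C^1$, and so $E_\lambda'(u)=t(u)J_\lambda'(t(u)u)$. Together with \eqref{quot} and $N/p>1$, this gives $E_\lambda\in C^1(X\setminus\{0\})$.

For $u\in\Sigma$ and $\varphi\in X$, the vector $\varphi-\langle Au,\varphi\rangle u$ is tangent to $\Sigma$ at $u$ and has norm at most $2\|\varphi\|$. Since $\langle E_\lambda'(u),u\rangle=0$, we get $\|E_\lambda'(u)\|\le2\|(E_\lambda|_\Sigma)'(u)\|$. The assertion on critical points follows.

Let $\{u_n\}_n\subset\Sigma$ be a Palais--Smale sequence at a level $c\in(0,c^*)$, and let $w_n=t(u_n)u_n$. By \eqref{level}, $t(u_n)=\|w_n\|$ stays away from $0$, so $J_\lambda'(w_n)\to0$. Also by \eqref{level}, $\limsup_n\|w_n\|_{p^*}^{p^*}\le Nc<\cS^{N/p}$. By Lemma \ref{Lcomp} a subsequence of $w_n$ converges, and then so does $u_n=w_n/\|w_n\|$.
\end{proof}

\section{Sublinear case}\label{sec3}

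Here $q<p$ and $\lambda>0$ is arbitrary. Fix $M>0$ so small that
$$
pF(t)-tf(t)=\lambda\Big(\frac pq-1\Big)|t|^q-\Big(1-\frac p{p^*}\Big)|t|^{p^*}>0\qquad\mbox{for }0<|t|\le M.
$$
Let $\tf=f$ on $[-M,M]$ and $\tf(t)=f(M)\sign t$ elsewhere, and let $\tF(t)=\int_0^t\tf$. The function $\tf$ is odd, continuous, bounded and nondecreasing. Moreover,
\begin{equation}\label{subhom}
p\tF(t)-t\tf(t)>0\qquad\mbox{for all }t\ne0,
\end{equation}
since the left side is even and has derivative $(p-1)f(M)>0$ for $t>M$. Define
$$
\tJ(u)=\frac1p\|u\|^p-\int_\Omega\tF(u)\,dx,\qquad Tu=A^{-1}\tf(u),\qquad K=\overline{T(X)}.
$$
By Lemma \ref{LA}, the map $T:X\to X$ is odd and continuous. The embedding $L^\infty(\Omega)\hookrightarrow X^*$ is compact, being the adjoint of $X\hookrightarrow L^1(\Omega)$. Since $\tf$ is bounded, $K$ is compact.

\begin{lemma}\label{Lfix}
For every $\varepsilon>0$, the map $T$ has a fixed point $u$ with $-\varepsilon\le\tJ(u)<0$.
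\end{lemma}

\begin{proof}
If $v=Tu\ne u$, the strict convexity of $\|\cdot\|^p$ and the convexity of $\tF$ give
$$
\frac1p\|u\|^p-\frac1p\|v\|^p>\langle Av,u-v\rangle=\int_\Omega\tf(u)(u-v)\,dx\ge\int_\Omega\big(\tF(u)-\tF(v)\big)\,dx.
$$
In other words,
\begin{equation}\label{descent}
\tJ(Tu)<\tJ(u)\qquad\mbox{unless }Tu=u.
\end{equation}

The set $K_\varepsilon=\{u\in K:\tJ(u)\le-\varepsilon\}$ is compact and does not contain $0$. Hence it is covered by finitely many sets $\{\ell_i\ne0\}$ with $\ell_i\in X^*$, and the linear map $L=(\ell_1,\dots,\ell_n):X\to\R^n$ has no zero on $K_\varepsilon$. Let $Z$ be a sphere centered at $0$ in an $(n+1)$-dimensional subspace of $C_0^\infty(\Omega)$. All norms on this subspace are equivalent and $q<p$. So, if the radius is small, there is $\delta>0$ such that every $u\in Z$ satisfies $|u|\le M$ and
$$
\tJ(u)\le\frac1p\|u\|^p-\frac\lambda q\|u\|_q^q\le-\delta.
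$$

Suppose that the compact set $\{u\in K:-\varepsilon\le\tJ(u)\le-\delta\}$ contains no fixed point. By \eqref{descent}, there is $\eta>0$ with $\tJ(Tu)\le\tJ(u)-\eta$ on this set. For $u\in Z$, the iterates $Tu,T^2u,\dots$ lie in $K\cap\{\tJ\le-\delta\}$. Their energy therefore drops by at least $\eta$ at each step until they enter $K_\varepsilon$, which they never leave. Thus $T^j(Z)\subset K_\varepsilon$ for $j\ge1+\varepsilon/\eta$. Then $L\circ T^j$ is an odd continuous map from the $n$-sphere $Z$ to $\R^n\setminus\{0\}$, contradicting the Borsuk--Ulam theorem.
\end{proof}

To return from $\tf$ to $f$ we use Stampacchia's argument \cite{Sta}.

\begin{lemma}\label{Lsup}
There are $C,\theta>0$ such that $\|u\|_\infty\le k+C(\|u\|_1/k)^\theta$ for every fixed point $u$ of $T$ and every $k>0$.
\end{lemma}

\begin{proof}
Let $\mu(k)=|\{|u|>k\}|$. By H\"older's inequality, \eqref{test} and $Au=\tf(u)$,
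$$
\cS\|G_k(u)\|_1^p\le\cS\|G_k(u)\|_{p^*}^p\,\mu(k)^{p-1+p/N}\le f(M)\|G_k(u)\|_1\,\mu(k)^{p-1+p/N}.
$$
With $\theta=\frac p{N(p-1)}$ and $C_0=(f(M)/\cS)^{1/(p-1)}$, it follows that
$$
h\,\mu(k+h)\le\|G_k(u)\|_1\le C_0\,\mu(k)^{1+\theta}\qquad\mbox{for all }h,k>0.
$$
So $\mu(k)\le\sigma$ implies $\mu(k+2C_0\sigma^\theta)\le\sigma/2$. Starting from $\sigma=\mu(k)$ and iterating, we find that $\mu$ vanishes at $k+2C_0\mu(k)^\theta\sum_{j\ge0}2^{-j\theta}$. Finally, $\mu(k)\le\|u\|_1/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsub}]
Lemma \ref{Lfix} gives fixed points $u_n\in K$ with $-1/n\le\tJ(u_n)<0$. A subsequence converges in $X$ to a fixed point $u$ with $\tJ(u)=0$. Then
$$
\int_\Omega\big(p\tF(u)-u\tf(u)\big)\,dx=\|u\|^p-\langle Au,u\rangle=0,
$$
so $u=0$ by \eqref{subhom}. By Lemma \ref{Lsup}, $\limsup_n\|u_n\|_\infty\le k$ for every $k>0$, that is, $\|u_n\|_\infty\to0$. For large $n$ we thus have $|u_n|\le M$, so $u_n$ solves \eqref{P} and $J_\lambda(u_n)=\tJ(u_n)$. These energies are negative and tend to $0$, so infinitely many of them are distinct.
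\end{proof}

\section{Linear case}\label{sec4}

Here $q=p$. We use only the basic minimax principle for the cohomological index, the same one that produces the eigenvalues \eqref{eig}; see \cite[Proposition 3.52]{PAO}.

\begin{proposition}\label{Pindex}
Let $\Phi\in C^1(\Sigma)$ be even, and let $c_j=\inf_{Y\in\mathcal F_j}\sup_Y\Phi$. If $c_{k+1},\dots,c_{k+m}$ are finite and $\Phi$ satisfies the Palais--Smale condition at these levels, then these levels together contain at least $m$ distinct pairs of critical points of $\Phi$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Tlin}]
For $u\in\Sigma$ put $\Psi(u)=\|u\|_p^{-p}$. The Sobolev and H\"older inequalities give $\cS\le\|u\|_{p^*}^{-p}\le|\Omega|^{p/N}\Psi(u)$. Hence, by \eqref{quot},
$$
\cS\big(1-\lambda/\Psi(u)\big)^+\le\big(NE_\lambda(u)\big)^{p/N}\le|\Omega|^{p/N}\big(\Psi(u)-\lambda\big)^+.
$$
Both bounds are continuous nondecreasing functions of $\Psi(u)$. So the minimax values $c_j$ of $\Phi=E_\lambda|_\Sigma$ satisfy, for $k+1\le j\le k+m$,
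$$
0<\cS(1-\lambda/\lambda_j)\le(Nc_j)^{p/N}\le|\Omega|^{p/N}(\lambda_j-\lambda)<\cS.
$$
Thus $0<c_j<c^*$, and Lemma \ref{LE} and Proposition \ref{Pindex} give $m$ pairs of nontrivial solutions. By \eqref{level}, each such solution $w$ satisfies
$$
\|w\|_{p^*}^{p^*}\le Nc_{k+m}\le|\Omega|(\lambda_{k+m}-\lambda)^{N/p}.
$$
Since $\|w\|^p=\lambda\|w\|_p^p+\|w\|_{p^*}^{p^*}$, the last assertion follows.
\end{proof}

\section{Superlinear case: a least energy solution}\label{sec5}

From now on $q>p$. To reach a level below $c^*$ we truncate a Sobolev extremal in height rather than in space, an idea used for the fractional $p$-Laplacian in \cite{MPSY}.

\begin{lemma}\label{Lbubble}
Let $m_{N,p,s}>\beta_{N,q,p}$, $\lambda>0$ and $\overline{B_r(0)}\subset\Omega$. There is a radial $w\in\Sigma$, vanishing outside $B_r(0)$, with $E_\lambda(w)<c^*$.
\end{lemma}

\begin{proof}
Write $\beta=\beta_{N,q,p}$ and $a=\frac{N-p}{p-1}$, and fix $\gamma\in(\beta,m_{N,p,s})$. Let $U$ be the positive multiple of $(1+|x|^{p/(p-1)})^{-(N-p)/p}$ with $\|U\|_{L^{p^*}(\R^N)}=1$. By \cite{Tal}, $\|\nabla U\|_p^p=\cS$. Direct computation gives
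\begin{equation}\label{decay}
U(x)\le C(1+|x|)^{-a},\qquad|\nabla U(x)|\le C(1+|x|)^{-a-1},
\end{equation}
and $U^{p^*-1}$ is integrable because $a(p^*-1)>N$. For small $\varepsilon>0$, let $\kappa_\varepsilon\le C\varepsilon^a$ be the value of $U$ on $\{|x|=r/\varepsilon\}$, and set
$$
u_\varepsilon(x)=\varepsilon^{-(N-p)/p}\big(U(x/\varepsilon)-\kappa_\varepsilon\big)^+ .
$$
This function is radial and Lipschitz, and vanishes outside $B_r(0)$. By convexity, $((U-\kappa_\varepsilon)^+)^{p^*}\ge U^{p^*}-p^*\kappa_\varepsilon U^{p^*-1}$. Scaling therefore gives
\begin{equation}\label{norms}
\|\nabla u_\varepsilon\|_p^p\le\cS,\qquad
1-C\varepsilon^a\le\|u_\varepsilon\|_{p^*}^{p^*}\le1,\qquad
\|u_\varepsilon\|_q^q\ge\varepsilon^\beta/C.
\end{equation}

Let $b=(N-p+\gamma)/p$. Since $\gamma<a$, we have $b<a$, and \eqref{decay} yields $u_\varepsilon\le C\varepsilon^{\gamma/p}|x|^{-b}$ and $|\nabla u_\varepsilon|\le C\varepsilon^{\gamma/p}|x|^{-b-1}$. We use the first bound for $|x|\le2|h|$ and the second for $|x|>2|h|$. As $0<\gamma<p$, we obtain
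\begin{align*}
\|u_\varepsilon(\cdot+h)-u_\varepsilon\|_p^p
&\le C\varepsilon^\gamma\bigg(\int_{|x|\le3|h|}\frac{dx}{|x|^{N-p+\gamma}}+|h|^p\int_{|x|>2|h|}\frac{dx}{|x|^{N+\gamma}}\bigg)\\
&\le C\varepsilon^\gamma|h|^{p-\gamma}.
\end{align*}
The left side is constant for $|h|\ge2r$, and $p-\gamma>sp$. Hence
\begin{equation}\label{gag}
[u_\varepsilon]_{s,p}^p\le C\varepsilon^\gamma\int_{\R^N}\frac{\min\{|h|,2r\}^{p-\gamma}}{|h|^{N+sp}}\,dh\le C\varepsilon^\gamma.
\end{equation}

By \eqref{norms} and \eqref{gag}, as $\varepsilon\to0$ we have $\|u_\varepsilon\|_{p^*}\to1$ and $\|u_\varepsilon\|^p\to\cS$, while $\|u_\varepsilon\|_q$ is bounded. So \eqref{root} keeps $t(u_\varepsilon)$ in a compact subset of $(0,\infty)$. Consequently
$$
E_\lambda(u_\varepsilon)\le\max_{t\ge0}\Big(\frac{\cS t^p}p-\frac{t^{p^*}}{p^*}\Big)+C\varepsilon^\gamma-\frac{\varepsilon^\beta}C
=c^*+C\varepsilon^\gamma-\frac{\varepsilon^\beta}C,
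$$
where $C$ depends on $\lambda$ but not on $\varepsilon$. Since $\gamma>\beta$, we may take $w=u_\varepsilon/\|u_\varepsilon\|$ with $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tex}]
Let $c=\inf_\Sigma E_\lambda>0$. In case $(i)$, Lemma \ref{Lbubble} gives $c<c^*$, after a translation of $\Omega$. In case $(ii)$, fix any $u\in\Sigma$. Then
$$
c\le\max_{t\ge0}\Big(\frac{t^p}p-\frac{\lambda t^q}q\|u\|_q^q\Big)\to0\qquad\mbox{as }\lambda\to\infty,
$$
so $c<c^*$ for large $\lambda$. Ekeland's variational principle provides a Palais--Smale sequence for $E_\lambda|_\Sigma$ at level $c$. By Lemma \ref{LE}, the infimum is attained and yields a nontrivial solution.
\end{proof}

\section{Superlinear case: category theory}\label{sec6}

Recall that $\cat_Y(D)$ is the least number of closed sets, each contractible in $Y$, that cover $D$. We use two classical results. The first is due to Szulkin \cite{Szu}; on a disconnected manifold it is applied to each component.

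\begin{proposition}\label{Pcat}
Let $\mathcal M$ be a complete $C^1$ Finsler manifold and let $D\subset\mathcal M$ be compact. A $C^1$ function on $\mathcal M$ that is bounded below and satisfies $(PS)_c$ for all $c\in\R$ has at least $\cat_{\mathcal M}(D)$ critical points.
\end{proposition}

The second is due to Lions \cite[Theorem I.1]{Lio}; see also \cite[Lemma 3.1]{AD}.

\begin{proposition}\label{Plions}
If $v_n\in W_0^{1,p}(\Omega)$, $\|v_n\|_{p^*}=1$ and $\|\nabla v_n\|_p^p\to\cS$, then a subsequence of the measures $|v_n|^{p^*}dx$ converges weakly to the Dirac mass at a point of $\overline\Omega$.
\end{proposition}

Since $\partial\Omega$ is smooth, we can fix $r>0$ so small that, for
$$
\Omega^-=\{x\in\Omega:\dist(x,\partial\Omega)\ge2r\},\qquad
\Omega^+=\{x\in\R^N:\dist(x,\Omega)<r\},
$$
the inclusions $\Omega^-\subset\Omega\subset\Omega^+$ are homotopy equivalences. We may assume that $0\in\Omega^-$. Set
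$$
W_\lambda=\{u\in\Sigma:E_\lambda(u)<c^*\},\qquad
\mathcal B(u)=\|u\|_{p^*}^{-p^*}\int_\Omega x\,|u|^{p^*}dx\quad(u\ne0).
$$

\begin{lemma}\label{Lbar}
There is $\lambda_{**}>0$ such that $\mathcal B(W_\lambda)\subset\Omega^+$ for $0<\lambda<\lambda_{**}$.
\end{lemma}

\begin{proof}
Otherwise there are $\nu_n\to0^+$ and $u_n\ne0$ with $E_{\nu_n}(u_n)<c^*$ and $\mathcal B(u_n)\notin\Omega^+$. By homogeneity we may take $\|u_n\|^p=\cS^{N/p}$. Then $J_{\nu_n}(u_n)<c^*$ gives $\|u_n\|_{p^*}^{p^*}\ge\cS^{N/p}-o(1)$, and so
$$
\cS\le\frac{\|\nabla u_n\|_p^p}{\|u_n\|_{p^*}^p}\le\frac{\|u_n\|^p}{\|u_n\|_{p^*}^p}\le\cS+o(1).
$$
By Proposition \ref{Plions}, a subsequence of $\mathcal B(u_n)$ converges to a point of $\overline\Omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcat}]
Let $0<\lambda<\lambda_{**}$ and take $w$ from Lemma \ref{Lbubble}. The formula $\zeta(y)=w(\cdot-y)$ defines a continuous map $\Omega^-\to W_\lambda$, and $\mathcal B(\zeta(y))=y$ because $w$ is radial. Suppose that $n$ closed sets, contractible in $W_\lambda$, cover the compact set $D=\zeta(\Omega^-)$. Their preimages under $\zeta$ are closed and cover $\Omega^-$. Composing the contractions with $\zeta$ and $\mathcal B$, we see from Lemma \ref{Lbar} that these preimages are contractible in $\Omega^+$. Hence
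$$
\cat_{W_\lambda}(D)\ge\cat_{\Omega^+}(\Omega^-)=\cat_\Omega(\Omega).
$$

On $W_\lambda$ consider $\Phi=1/(c^*-E_\lambda)$. We have $\Phi\ge1/c^*$ and $\Phi'=\Phi^2(E_\lambda|_\Sigma)'$. By Lemma \ref{LE} and $\inf E_\lambda>0$, the function $\Phi$ satisfies $(PS)_c$ in $W_\lambda$ for all $c\in\R$. Identify $W_\lambda$ with the graph of $\Phi$. This graph is a closed $C^1$ submanifold of $X\times\R$ with the sum norm, hence a complete Finsler manifold. On it the differential of $\Phi$ has norm $\|\Phi'\|/(1+\|\Phi'\|)$, so the Palais--Smale condition persists. By Proposition \ref{Pcat}, $\Phi$ has at least $\cat_\Omega(\Omega)$ critical points. These are critical points of $E_\lambda|_\Sigma$, and Lemma \ref{LE} turns them into distinct nontrivial solutions of \eqref{P}.
\end{proof}

\end{document}
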